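\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,bm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cnd}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cube}{\{-1,+1\}^N}
\newcommand{\as}{\alpha_\star}
\newcommand{\lm}{\lambda}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}_\star}
\newcommand{\PP}{\mathscr{P}_\star}
\newcommand{\SE}{\mathscr{S}_\star}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\bbH}{\mathbb{H}}
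\newcommand{\bbT}{\mathbb{T}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bR}{\bm{R}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\st}{\mathsf{t}}

\title{A short proof of the capacity lower bound for the Ising perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The capacity of the Ising perceptron is the number of random half-spaces, divided by $N$, that can be imposed on $\{-1,+1\}^N$ before no point remains. Ding and Sun proved that with positive probability the capacity exceeds any number below the Krauth--M\'ezard constant $\alpha_\star\doteq0.833$, provided an explicit function $\mathscr{S}_\star(\lambda)$ is negative away from $\lambda=0,1$. We give a short, self-contained proof of their theorem. It needs only $\mathscr{S}_\star\le0$, and it gives an exponentially small failure probability. We build the disorder from Brownian motions and an independent gaussian matrix, and compute two moments over that matrix to exponential order, at the single density $\alpha_\star$. The proof uses no local limit theorem, no state evolution theorem, and no derivative of $\mathscr{S}_\star$.
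\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent Take independent standard gaussian variables $g_{\mu,i}$, indexed by $\mu,i\ge1$. A configuration $J\in\cube$ \emph{satisfies constraint $\mu$} if
\[\sum_{i=1}^N g_{\mu,i}J_i\ge0\,.\]
Let $M_N$ be the largest $M$ for which a single $J$ satisfies constraints $1,\ldots,M$. The ratio $M_N/N$ is the \emph{capacity of the Ising perceptron} at zero margin. Using the replica method, Krauth and M\'ezard \cite{KM} predicted that it tends to a constant $\as\doteq0.833$.

Kim and Roche \cite{KR} and Talagrand \cite{TalCubes} showed that the capacity stays away from $0$ and $1$. Ding and Sun \cite{DS} obtained the lower bound $\as$ with positive probability, assuming a numerical condition. The sharp threshold theorem of Nakajima and Sun \cite{NS}, which extends work of Xu \cite{Xu}, turns this into high probability. Huang \cite{Hua} proved the matching upper bound under a second numerical condition, and a preprint of Shmalo \cite{Shm} reports a computer-assisted verification of both conditions. Variational formulas for the free energy at positive temperature have also appeared \cite{OAI,CM}, but we know of no derivation of $\as$ from them. To our knowledge the argument of \cite{DS} has remained the only proof of the lower bound. This paper gives a much shorter one.

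\begin{thm}\label{t:main}
Assume Condition~\ref{c:S}. For every $\alpha<\as$ there is $c>0$ such that, for all large $N$,
\[\P\bigg(\frac{M_N}{N}\ge\alpha\bigg)\ge1-e^{-cN}\,.\]
\end{thm}

\begin{cnd}\label{c:S}
The Ding--Sun function, given in \eqref{e:S} below, obeys $\SE(\lm)\le0$ for $\lm\in[\lmin,1)\setminus\{0\}$.
\end{cnd}

\noindent This contains \cite[Theorem~1.1]{DS}, which assumes strict inequality and concludes that the probability has positive limit inferior. (The journal version of \cite{DS} also assumes sign conditions on $\SE''(0)$ and on $\SE'$ near $1$. We need neither.) We do not verify Condition~\ref{c:S} here.

Let us recall how $\as$ is defined. Write $\varphi$ for the standard gaussian density and $\Psi(x)\equiv\int_x^\infty\varphi$, and put
\[\cE(x)\equiv\frac{\varphi(x)}{\Psi(x)}\,,\qquad
\varphi_\xi(x)\equiv\frac{\varphi(x)\mathbf{1}\{x\ge\xi\}}{\Psi(\xi)}\,.\]
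We have $\cE'(x)=\cE(x)(\cE(x)-x)$. The density $\varphi_\xi$ has mean $\cE(\xi)>\xi$ and variance $1-\cE'(\xi)$, so $0<\cE'<1$. Given $q\in(0,1)$, $\psi>0$ and a standard gaussian $z$, let
\[H\equiv\psi^{1/2}z\,,\quad m\equiv\tanh H\,,\quad h\equiv q^{1/2}z\,,\quad
\xi\equiv\frac{-h}{\sqrt{1-q}}\,,\quad
F(x)\equiv\frac1{\sqrt{1-q}}\,\cE\bigg(\frac{-x}{\sqrt{1-q}}\bigg)\,.\]
The Krauth--M\'ezard equations for the triple $(\as,q,\psi)$ are
\begin{equation}\label{e:KM}
q=\E[m^2]\,,\qquad\psi=\as\E[F(h)^2]\,,\qquad\HH+\PP=0\,,
\end{equation}
where
\[\HH\equiv\E\log(2\cosh H)-\psi(1-q)\,,\qquad
\PP\equiv\frac{\psi(1-q)}2+\as\E\log\Psi(\xi)\,.\]
The threshold is by definition the solution located in \cite[Proposition~1.3]{DS}, which has $\as\doteq0.833$ and $q\doteq0.564$. That proposition serves only to name the constant: our proof applies to any solution of \eqref{e:KM} with $0<\as<1$ and $0<q\le0.57$. We fix such a solution from now on.

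Set $M\equiv\lfloor\as N\rfloor$. Let $Y_N$ be the minimum, over $J\in\cube$, of the number of constraints $\mu\le M$ that $J$ violates. The main step is to show that at density $\as$ almost all constraints can be met.

\begin{thm}\label{t:almost}
Under Condition~\ref{c:S} we have $\E Y_N=o(N)$.
\end{thm}

\noindent Theorem~\ref{t:almost} is proved in Sections~\ref{s:tap}--\ref{s:conclusion}. The last few constraints are recovered by the following consequence of an estimate of Talagrand \cite{TalSelf} (see also \cite[Theorem~1.2]{NS}), which we reprove in Section~\ref{s:estimates}.

\begin{ppn}\label{p:survive}
For each $\delta\in(0,1)$ there are $C\ge1$ and $c>0$ such that the following holds for all $N$ and $j$. If $S\subseteq\cube$ is a fixed set with $\#S\ge e^{2\delta N}$, then with probability at least $1-C^je^{-cN}$ some point of $S$ satisfies constraints $1,\ldots,j$.
\end{ppn}

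\noindent Beyond elementary probability, we use four classical inequalities.
\begin{enumerate}[(I1)]
\item \emph{Bounded differences} \cite{BLM}. If $Y$ is a function of $M$ independent inputs, and changing one input changes $Y$ by at most one, then $\P(|Y-\E Y|\ge x)\le2e^{-2x^2/M}$ for $x\ge0$. This applies to $Y_N$.
\item \emph{Gaussian Poincar\'e inequality} \cite{BLM}. For Lipschitz $f:\R\to\R$ we have $\Var f(z)\le\E[f'(z)^2]$.
\item \emph{Operator norm} \cite{DSz}. If $M\le N$, an $M\times N$ standard gaussian matrix has operator norm above $3\sqrt N$ with probability at most $e^{-N/2}$.
\item \emph{Slepian's inequality} \cite{Sle}. If $X,X'$ are centered gaussian vectors with unit variances and $\E X_aX_b\le\E X'_aX'_b$ for all $a,b$, then $\P(\max_aX_a\le0)\le\P(\max_aX'_a\le0)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Theorem~\ref{t:almost} and Proposition~\ref{p:survive}]
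We may take $\alpha>0$. Let $M'\equiv\lceil\alpha N\rceil$, define $\delta$ by $3\delta=(\as-\alpha)\log2$, and take $C,c$ from Proposition~\ref{p:survive}. Let $j\equiv\lfloor\epsilon N\rfloor$, with $\epsilon>0$ small. For $T\subseteq[M]\equiv\{1,\ldots,M\}$ of size $j$, let $B_T$ be the event that the constraints in $[M]\setminus T$ have a common solution while those in $[M']$ do not.

To bound $\P(B_T)$, condition on the constraints in $[M']\setminus T$ and let $S$ be their solution set. If $\#S\ge e^{2\delta N}$, then $B_T$ requires the constraints in $[M']\cap T$ to eliminate all of $S$. This has probability at most $C^je^{-cN}$. If $\#S<e^{2\delta N}$, then $B_T$ requires a point of $S$ to satisfy the constraints in $[M]\setminus([M']\cup T)$. This has probability at most $e^{2\delta N}2^{-(M-M'-j)}\le2^{j+2}e^{-\delta N}$. If $Y_N\le j$ and $M_N<M'$ then some $B_T$ occurs, so
\[\P(M_N<M')\le\P(Y_N>j)+\binom Mj\Big(C^je^{-cN}+2^{j+2}e^{-\delta N}\Big)\,.\]
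Since $C,c,\delta$ do not depend on $\epsilon$, the last term is exponentially small once $\epsilon$ is small enough. The first term is exponentially small for each $\epsilon>0$, by Theorem~\ref{t:almost} and (I1).
\end{proof}

\begin{rmk}[comparison with the original proof]
There are two main savings. First, Theorem~\ref{t:almost} needs only approximate solutions, only at density $\as$, and (by (I1)) only with probability $e^{-o(N)}$. This removes from \cite{DS} the Kim--Roche correction on reserved columns, the random perturbation of the margin, the local limit theorem on the cube, and the analysis of $\SE$ near $\lm=0$ and $\lm=1$. Second, we do not condition the disorder on an iteration. We construct it from a matrix $\bW$ that is subject to no linear constraints, and take moments over $\bW$. The ``admissibility'' densities of \cite{DS}, with the Fourier and nondegeneracy estimates behind them, then never arise. The law of large numbers replaces state evolution, and convergence of the iteration is checked by hand.
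\end{rmk}

\begin{rmk}[origin of the ideas]
The idea of counting only configurations that look typical around a solution of the TAP (Thouless--Anderson--Palmer) equations is due to Ding and Sun. So are the function $\SE$ and the exponential tilts in Propositions~\ref{p:rowpair} and~\ref{p:spinpair}. Bolthausen \cite{Bol19} independently introduced the conditional second moment method for the Sherrington--Kirkpatrick model; see also \cite{BY}. Combining a crude second moment bound with concentration goes back to Frieze \cite{Fri}. Bolthausen, Nakajima, Sun and Xu \cite{BNSX} did this for the perceptron at small densities, using state evolution, and the use of Talagrand's estimate to sharpen the threshold is spelled out in \cite{NS}. The adaptive decomposition in Lemma~\ref{l:coupling} is the gaussian conditioning argument of \cite{Bol14,BM} run as a construction, as in \cite{Lu}. Iterations with martingale increments were used by Montanari \cite{Mon}. Finally, the count \eqref{e:Z} is a variant of the planted model described by Huang \cite{Hua}, who relates that model to the true one by a Kac--Rice argument.
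\end{rmk}

\section{TAP martingales and coupling scheme}\label{s:tap}

\noindent In this section we reduce Theorem~\ref{t:almost} to a second moment estimate, Theorem~\ref{t:second}. We write $(\cdot,\cdot)$ for the scalar product, and $\|\cdot\|$ for the euclidean or operator norm. Scalar functions and inequalities are applied to vectors coordinatewise.

\subsection{Martingale iteration}
Let $(\vc H(u))_{u\le\psi}$ and $(\vc h(u))_{u\le q}$ be independent standard Brownian motions in $\R^N$ and $\R^M$, and let $\FF$ be the $\sigma$-field they generate. Denote
\[\vc H\equiv\vc H(\psi)\,,\quad\vc h\equiv\vc h(q)\,,\quad\vc m\equiv\tanh\vc H\,,\quad\vc n\equiv F(\vc h)\,.\]
Consider the martingales $\vc m(u)\equiv\E[\vc m\,|\,\vc H(u)]$ and $\vc n(u)\equiv\E[\vc n\,|\,\vc h(u)]$, and put
\[\bar q(u)\equiv\E[m_1(u)^2]\,,\qquad\bar\psi(u)\equiv\as\E[n_1(u)^2]\,.\]
These functions are strictly increasing, because $\tanh$ and $F$ are strictly monotone and so the martingale increments are nonzero. Moreover $\bar q(0)=0$ and $\bar\psi(0)>0$, while $\bar q(\psi)=q$ and $\bar\psi(q)=\psi$ by \eqref{e:KM}. Starting from $q_0=\psi_0=0$, define
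\[\psi_k\equiv\bar\psi(q_{k-1})\,,\qquad q_k\equiv\bar q(\psi_k)\qquad(k\ge1)\,.\]

\begin{lem}\label{l:converge}
The sequences $q_k$ and $\psi_k$ are strictly increasing, with limits $q$ and $\psi$.
\end{lem}

\begin{proof}
Monotonicity follows by induction from $\psi_1>\psi_0$. Applying (I2) conditionally gives
\begin{align*}
q-\bar q(u)&=\E\Var(m_1\,|\,H_1(u))\le(\psi-u)\,\E[\tanh'(H)^2]\,,\\
\psi-\bar\psi(u)&=\as\E\Var(n_1\,|\,h_1(u))\le(q-u)\,\as\E[F'(h)^2]\,.
\end{align*}
Hence $q-q_k\le\chi\,(q-q_{k-1})$, where $\chi\equiv\as\E[F'(h)^2]\,\E[\tanh'(H)^2]$. The short calculation in Lemma~\ref{l:AT} shows $\chi<1$. Thus $q_k\to q$, and the second inequality gives $\psi_k\to\psi$.
\end{proof}

\subsection{Construction of the disorder}
Fix an integer $t\ge1$ and take $N$ large. For $1\le k\le t$ let $a_k\equiv(\psi_k-\psi_{k-1})^{1/2}$ and $b_k\equiv(q_k-q_{k-1})^{1/2}$. The vectors
\[\vc x^k\equiv\frac{\vc H(\psi_k)-\vc H(\psi_{k-1})}{a_k}\in\R^N\,,\qquad
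\vc z^k\equiv\frac{\vc h(q_k)-\vc h(q_{k-1})}{b_k}\in\R^M\]
are independent standard gaussians. Let $\vc m^k\equiv\vc m(\psi_k)$ and $\vc n^k\equiv\vc n(q_{k-1})$, with $\vc m^0\equiv\vc 0$ and $\vc n^0\equiv\vc 0$. Apply the Gram--Schmidt procedure to $\vc m^1,\ldots,\vc m^t$ to get orthonormal vectors $\vc r^1,\ldots,\vc r^t$, and to $\vc n^1,\ldots,\vc n^t$ to get $\vc c^1,\ldots,\vc c^t$. (If a vector lies in the span built so far, use instead the first coordinate vector that does not.) Note that
\begin{equation}\label{e:adapted}
\vc r^k\text{ is a function of }\vc x^1,\ldots,\vc x^k\,,\qquad
\vc c^k\text{ is a function of }\vc z^1,\ldots,\vc z^{k-1}\,.
\end{equation}
By the law of large numbers and the martingale property, $(\vc m^k,\vc m^l)/N\to q_{\min\{k,l\}}$ and $(\vc n^k,\vc n^l)/N\to\psi_{\min\{k,l\}}$ in probability. The normalized increments are therefore asymptotically orthonormal, so that
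\begin{equation}\label{e:GS}
\bigg\|\vc r^k-\frac{\vc m^k-\vc m^{k-1}}{b_k\sqrt N}\bigg\|+
\bigg\|\vc c^k-\frac{\vc n^k-\vc n^{k-1}}{a_k\sqrt N}\bigg\|\longrightarrow0\quad\text{in probability.}
\end{equation}
Let $\bR_k$ be the orthogonal projection onto $\{\vc r^1,\ldots,\vc r^k\}^\perp$, and $\bC_k$ the one onto $\{\vc c^1,\ldots,\vc c^k\}^\perp$; for $k=0$ these are identity maps. Let $\bW$ be an $M\times N$ standard gaussian matrix independent of $\FF$, and define
\begin{equation}\label{e:G}
\bG_t\equiv\sum_{k=1}^t\Big\{\vc c^k(\bR_{k-1}\vc x^k)^\st+(\bC_k\vc z^k)(\vc r^k)^\st\Big\}+\bC_t\bW\bR_t\,.
\end{equation}

\begin{lem}\label{l:coupling}
The entries of $\bG_t$ are independent standard gaussians.
\end{lem}

\begin{proof}
Since $\bG_0=\bW$, it suffices to show that $\bG_t$ and $\bG_{t-1}$ have the same law. Condition on $\vc x^1,\ldots,\vc x^t$ and $\vc z^1,\ldots,\vc z^{t-1}$. By \eqref{e:adapted}, the only part of \eqref{e:G} that remains random is $\bC_t\{\vc z^t(\vc r^t)^\st+\bW\bR_t\}$. The matrix in braces has independent centered gaussian rows with covariance $\vc r^t(\vc r^t)^\st+\bR_t=\bR_{t-1}$, so we may replace it by $\bW\bR_{t-1}$.

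After this replacement, the terms not coming from $k<t$ add up to $\{\vc c^t(\vc x^t)^\st+\bC_t\bW\}\bR_{t-1}$. Now condition only on $\vc x^k,\vc z^k$ for $k<t$. This fixes $\vc c^t$, $\bC_t$, $\bR_{t-1}$ and the terms with $k<t$. The new matrix in braces has independent centered gaussian columns with covariance $\bC_{t-1}$, so we may replace it by $\bC_{t-1}\bW$. The result is $\bG_{t-1}$.
\end{proof}

\subsection{Restriction to typical configurations}
Let $\bxi\equiv-\vc h/\sqrt{1-q}$ and $\bze\equiv\cE(\bxi)=\sqrt{1-q}\,\vc n$. Given $\FF$, we define two product measures. The first, $\mathbf P$, is the law on $\cube$ of independent spins with mean $\vc m$. The second, $\mathbf Q$, is the law on $\R^M$ of
\[\vc y=\bnu-\bze\,,\quad\text{where the $\nu_\mu$ are independent with densities $\varphi_{\xi_\mu}$.}\]
Thus $\mathbf Q$ has mean zero.

\begin{dfn}[typical sets]
A sequence of $\FF$-measurable random sets $\bbH\subseteq\cube$, indexed by $N$, is \emph{typical} if $\mathbf P(\bbH)\to1$ in probability. Likewise $\bbT\subseteq\R^M$ is typical if $\mathbf Q(\bbT)\to1$ in probability. An asymptotic relation holds \emph{for typical $J$} (or \emph{for typical $\vc y$}) if it holds throughout some typical set, with each $o(\cdot)$ term bounded by a deterministic sequence of that order.
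\end{dfn}

\noindent Finite intersections of typical sets are typical. We may also impose any event in $\FF$ whose probability tends to one, by taking the set to be empty when the event fails. Our other source of typical sets is the weak law of large numbers. If we sample the Brownian motions and then $J$ from $\mathbf P$, the pairs $(H_i(\cdot),J_i)$ are i.i.d. Hence, for any integrable $f$,
\[\frac1N\sum_{i=1}^Nf(H_i(\cdot),J_i)=\E f(H_1(\cdot),J_1)+o(1)\quad\text{for typical $J$.}\]
The same applies to the pairs $(h_\mu(\cdot),y_\mu)$. Every claim below about typical $J$ or $\vc y$ comes from these three observations.

For typical sets $\bbH$ and $\bbT$, we will apply the second moment method to
\begin{equation}\label{e:Z}
\bZ\equiv\#\{J\in\bbH:\bW\vc v_J\in\bbT\}\,,\qquad\vc v_J\equiv\frac{J-\vc m}{\|J-\vc m\|}\,.
\end{equation}
The next result shows that the configurations counted by $\bZ$ nearly solve the original problem.

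\begin{ppn}\label{p:transfer}
For every $\epsilon>0$ there are an integer $t$ and typical sets $\bbH,\bbT$ such that the following holds for large $N$. If $\|\bW\|\le3\sqrt N$, $J\in\bbH$ and $\bW\vc v_J\in\bbT$, then $\bG_tJ$ has at most $\epsilon N$ negative coordinates.
\end{ppn}

\begin{proof}
First let $t$ be arbitrary, and write $\approx$ for equality up to a vector of norm $o(\sqrt N)$. We take $\bbH$ and $\bbT$ to be typical sets on which the finitely many relations used below hold, beginning with \eqref{e:GS}.

By \eqref{e:adapted}, the variables $\|\vc x^k-\bR_{k-1}\vc x^k\|^2$ and $\|\vc z^k-\bC_k\vc z^k\|^2$ have means $k-1$ and $k$. We may therefore impose $\bR_{k-1}\vc x^k\approx\vc x^k$ and $\bC_k\vc z^k\approx\vc z^k$. Next, gaussian integration by parts gives $\E[x^k_1m_1]=a_k\E\tanh'(H)=a_k(1-q)$, and the martingale property gives $\E[(m^k_1-m^{k-1}_1)m_1]=b_k^2$. Since $\mathbf P$ has mean $\vc m$, for typical $J$ we get
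\[\frac{(\vc x^k,J)}N=a_k(1-q)+o(1)\,,\qquad
\frac{(\vc r^k,J)}{\sqrt N}=b_k+o(1)\,,\qquad
\frac{\|J-\vc m\|^2}N=1-q+o(1)\,.\]
Together with \eqref{e:GS}, this makes three sums telescope:
\[\sum_{k=1}^t\frac{(\vc x^k,J)}{\sqrt N}\vc c^k\approx(1-q)\vc n^t\,,\qquad
\sum_{k=1}^t\frac{(\vc r^k,J)}{\sqrt N}\vc z^k\approx\vc h(q_t)\,,\qquad
\bR_tJ=J-\sum_{k=1}^t(\vc r^k,J)\vc r^k\approx J-\vc m^t\,.\]
Let $\vc y\equiv\bW\vc v_J$. Then $\|\vc y\|\le3\sqrt N$, so $\bW(J-\vc m)/\sqrt N\approx\sqrt{1-q}\,\vc y$. Since $\mathbf Q$ has mean zero, $(\vc n^k,\vc y)=o(N)$ for typical $\vc y$, and then $\bC_t\vc y\approx\vc y$ by \eqref{e:GS}. Substituting all this into \eqref{e:G} gives
\[\frac{\bG_tJ}{\sqrt N}\approx\vc h(q_t)+(1-q)\vc n^t+\sqrt{1-q}\,\vc y+\frac{\bC_t\bW(\vc m-\vc m^t)}{\sqrt N}\,.\]
We compare the right-hand side with a vector that does not involve $t$,
\[\bm\omega\equiv\vc h+(1-q)\vc n+\sqrt{1-q}\,\vc y=\sqrt{1-q}\,(\vc y+\bze-\bxi)\,.\]
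The squared norms of $\vc h-\vc h(q_t)$, $\vc n-\vc n^t$ and $\vc m-\vc m^t$, divided by $N$, tend in probability to $\as(q-q_t)$, $\psi-\psi_t$ and $q-q_t$. Imposing these limits too, we obtain
\[\bigg\|\frac{\bG_tJ}{\sqrt N}-\bm\omega\bigg\|\le(e_t+o(1))\sqrt N\,,\qquad e_t\equiv4\sqrt{q-q_t}+\sqrt{\psi-\psi_t}\,.\]
Under $\mathbf Q$ the coordinates of $\bm\omega$ are almost surely positive. Hence there is $\eta>0$, not depending on $t$, such that for typical $\vc y$ at most $\epsilon N/2$ of them are below $\eta$. It follows that $\bG_tJ$ has at most $\epsilon N/2+N(e_t+o(1))^2/\eta^2$ negative coordinates. By Lemma~\ref{l:converge} we can choose $t$ with $e_t^2/\eta^2<\epsilon/2$.
\end{proof}

\subsection{Second moment strategy}
The iteration plays no further role. What remains is to prove the following.

\begin{thm}\label{t:second}
Under Condition~\ref{c:S}, for any typical sets $\bbH$ and $\bbT$ we have $\P(\bZ>0)\ge e^{-o(N)}$.
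\end{thm}

\noindent We sort pairs $(J,K)$ by their \emph{overlap} $\lm_{J,K}\equiv(\vc v_J,\vc v_K)\in[-1,1]$. Two exponents arise: $\UU(\lm)$ for the number of pairs, and $\VV(\lm)$ for the probability that $K$ is counted given that $J$ is.

For $A\in[0,\infty)$ let
\[\Delta\equiv\sqrt{A^2(1-m^2)+m^2}\,,\qquad D_H(A)\equiv(1-m^2)\frac{\Delta-1}{\Delta+1}\,,\]
and let $D_H(\infty)\equiv1-m^2$. Let $P_{H,A}(x,x')\equiv\{(1+mx)(1+mx')+xx'D_H(A)\}/4$ be the law of two spins with common mean $m$ and covariance $D_H(A)$. For finite $A$ this reads
\begin{equation}\label{e:pairlaw}
P_{H,A}(\pm1,\pm1)=\frac{(1\pm m)(\Delta\pm m)}{2(\Delta+1)}\,,\qquad
P_{H,A}(\pm1,\mp1)=\frac{1-m^2}{2(\Delta+1)}\,.
\end{equation}
Let $\Gamma(A)$ be the Shannon entropy of $P_{H,A}$ averaged over $H$, and let $\ell(A)\equiv\E D_H(A)/(1-q)$. Both are continuous on $[0,\infty]$ by bounded convergence. The function $\ell$ is strictly increasing, with
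\[\lmin\equiv\ell(0)=-\frac{\E[(1-|m|)^2]}{1-q}>-1\,,\qquad\ell(1)=0\,,\qquad\ell(\infty)=1\,.\]
Define $\UU(\lm)\equiv\Gamma(\ell^{-1}(\lm))$ for $\lm\in[\lmin,1]$, and $\UU(\lm)\equiv-\infty$ for $\lm<\lmin$.

Next let $\sigma\equiv\sqrt{\psi(1-q)}$, so that $\sigma^2=\as\E[\cE(\xi)^2]$ by \eqref{e:KM}. Given $\xi$, let $\nu$ have density $\varphi_\xi$. For $|\lm|<1$ put $c_\lm\equiv(1-\lm)/\sqrt{1-\lm^2}$ and
\begin{equation}\label{e:V}
f_{\lm,s}(\xi,\nu)\equiv\log\Psi\bigg(\frac{\xi-\lm\nu}{\sqrt{1-\lm^2}}-\frac{s\,\cE(\xi)}\sigma\bigg)\,,\qquad
\VV(\lm)\equiv\inf_{s\in\R}\bigg\{\frac{(s-\sigma c_\lm)^2}2+\as\E f_{\lm,s}(\xi,\nu)\bigg\}\,.
\end{equation}
The function in Condition~\ref{c:S} is
\begin{equation}\label{e:S}
\SE(\lm)\equiv\UU(\lm)+\VV(\lm)-2\HH-\PP\,,\qquad\lmin\le\lm<1\,.
\end{equation}
Expanding the square in \eqref{e:V} gives, term by term, the function of the same name in \cite[Section~2.3]{DS}.

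A spin of mean $m$ has entropy $\log(2\cosh H)-Hm$, and $\E[Hm]=\psi(1-q)$ by integration by parts. Thus
\begin{equation}\label{e:entropy}
\HH=\E[\log(2\cosh H)-Hm]\,,\qquad\UU(0)=2\HH\,,\qquad\UU(1)=\HH\,,
\end{equation}
since the two spins are independent when $A=1$ and equal when $A=\infty$. Taking $s=0$ in \eqref{e:V} gives $\VV(0)\le\PP$. So $\SE(0)\le0$ always holds, and Condition~\ref{c:S} gives $\SE\le0$ on all of $[\lmin,1)$.

\section{Probabilities for one and two configurations}\label{s:rows}

\noindent Let $\gamma$ be the standard gaussian measure on $\R^M$. Let $\bbT_0$ be a typical set on which
\begin{equation}\label{e:T0}
\vc y+\bze\ge\bxi\,,\quad(\vc y,\bze)=o(N)\,,\quad\|\bze\|^2=N\sigma^2+o(N)\,,\quad
\sum_{\mu=1}^M\log\Psi(\xi_\mu)=N\as\E\log\Psi(\xi)+o(N)\,.
\end{equation}

\begin{ppn}\label{p:rowone}
If $\bbT$ is typical, then $\gamma(\bbT)\ge\exp\{N\PP-o(N)\}$ with probability tending to one.
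\end{ppn}

\begin{proof}
On $\bbT_0$ we have
\[\frac{d\mathbf Q}{d\gamma}(\vc y)=\prod_{\mu=1}^M\frac{\varphi(y_\mu+\zeta_\mu)}{\Psi(\xi_\mu)\varphi(y_\mu)}
=\exp\bigg\{-(\vc y,\bze)-\frac{\|\bze\|^2}2-\sum_{\mu=1}^M\log\Psi(\xi_\mu)\bigg\}=e^{-N\PP+o(N)}\,.\]
The claim follows since $\mathbf Q(\bbT\cap\bbT_0)\ge1/2$ with probability tending to one.
\end{proof}

\begin{ppn}\label{p:rowpair}
Let $|\lm_0|<1$ and $V>\VV(\lm_0)$. There are a neighborhood $I$ of $\lm_0$ and a typical set $\bbT$ such that, for large $N$,
\begin{equation}\label{e:rowpair}
\gamma\Big\{\vc w:\lm\vc y+\sqrt{1-\lm^2}\,\vc w\in\bbT\Big\}\le e^{NV}\quad\text{for all $\lm\in I$ and $\vc y\in\bbT$.}
\end{equation}
\end{ppn}

\begin{proof}
Fix $s$ for which the expression minimized in \eqref{e:V} is less than $V$ at $\lm_0$. For a compact interval $I\subset(-1,1)$ centered at $\lm_0$, let $f_I\equiv\max_{\lm\in I}f_{\lm,s}$. Since $\cE$ is Lipschitz and $\log\Psi(x)=O(1+x^2)$, we have $f_I=O(1+\xi^2+\nu^2)$ uniformly over short $I$. By dominated convergence we can fix $I$ so that
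\begin{equation}\label{e:choiceI}
\max_{\lm\in I}\frac{(s-\sigma c_\lm)^2}2+\as\E f_I(\xi,\nu)<V\,.
\end{equation}
Write $\bnu=\vc y+\bze$, and let $\bbT\subseteq\bbT_0$ be a typical set on which $\sum_\mu f_I(\xi_\mu,\nu_\mu)=N\as\E f_I(\xi,\nu)+o(N)$.

Suppose that $\lm\in I$, and that $\vc y$ and $\lm\vc y+\sqrt{1-\lm^2}\,\vc w$ both lie in $\bbT$. The first two relations in \eqref{e:T0} give
\[\vc w\ge\bxi'\equiv\frac{\bxi-\lm\bnu}{\sqrt{1-\lm^2}}-c_\lm\bze\,,\qquad(\vc w,\bze)=o(N)\,,\]
uniformly in $\lm\in I$. So, with $\theta\equiv s/\sigma-c_\lm$, the left-hand side of \eqref{e:rowpair} is at most
\begin{align*}
e^{o(N)}\int_{\vc w\ge\bxi'}e^{\theta(\vc w,\bze)}\,d\gamma(\vc w)
&=\exp\bigg\{\frac{\theta^2\|\bze\|^2}2+o(N)\bigg\}\prod_{\mu=1}^M\Psi(\xi'_\mu-\theta\zeta_\mu)\\
&=\exp\bigg\{\frac{N(s-\sigma c_\lm)^2}2+\sum_{\mu=1}^Mf_{\lm,s}(\xi_\mu,\nu_\mu)+o(N)\bigg\}\,.
\end{align*}
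Now use $f_{\lm,s}\le f_I$ and \eqref{e:choiceI}.
\end{proof}

\section{Counting in the discrete cube}\label{s:cube}

\noindent We next prove the two corresponding estimates for the spins.

\begin{ppn}\label{p:spinone}
If $\bbH$ is typical, then $\#\bbH\ge\exp\{N\HH-o(N)\}$ with probability tending to one.
\end{ppn}

\begin{proof}
By \eqref{e:entropy} there is a typical set $\bbH_0$ on which
\[\log\mathbf P(J)=\sum_{i=1}^N\{H_iJ_i-\log(2\cosh H_i)\}=-N\HH+o(N)\,.\]
The claim follows since $\mathbf P(\bbH\cap\bbH_0)\ge1/2$ with probability tending to one.
\end{proof}

\begin{ppn}\label{p:spinpair}
Let $|\lm_0|\le1$ and $U>\UU(\lm_0)$. There are a neighborhood $I$ of $\lm_0$ in $[-1,1]$ and a typical set $\bbH$ such that, for large $N$,
\begin{equation}\label{e:spinpair}
\#\{(J,K)\in\bbH^2:\lm_{J,K}\in I\}\le e^{NU}\,.
\end{equation}
\end{ppn}

\begin{proof}
Fix $A\in(0,\infty)$. Since $\Delta^2-m^2=A^2(1-m^2)$, formula \eqref{e:pairlaw} gives
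\begin{equation}\label{e:factor}
\log P_{H,A}(x,x')=\frac{\log P_{H,A}(x,x)+\log P_{H,A}(x',x')}2-\mathbf 1\{x\ne x'\}\log A\,.
\end{equation}
Average this over $H$ and over $(x,x')$ drawn from $P_{H,A}$. Given $H$, the spins differ with probability $(1-m^2-D_H(A))/2$, so
\[-\Gamma(A)=L-\frac{(1-q)(1-\ell(A))}2\log A\,,\qquad L\equiv\E\log P_{H,A}(x,x)\,.\]
In particular the nonpositive variable $\log P_{H,A}(x,x)$ is integrable. Let $\bbH$ be a typical set on which
\[\sum_{i=1}^N\log P_{H_i,A}(J_i,J_i)=NL+o(N)\,,\qquad\|J-\vc m\|^2=N(1-q)+o(N)\,.\]
Any $J,K\in\bbH$ differ in $\|J-K\|^2/4=N(1-q)(1-\lm_{J,K})/2+o(N)$ coordinates. Summing \eqref{e:factor} over $i$ yields
\[\prod_{i=1}^NP_{H_i,A}(J_i,K_i)=e^{-N\Lambda_A(\lm_{J,K})+o(N)}\,,\qquad
\Lambda_A(\lm)\equiv\Gamma(A)-\frac{1-q}2(\lm-\ell(A))\log A\,.\]
The left-hand side sums to one over all pairs in the cube, and $\Lambda_A$ is continuous. So \eqref{e:spinpair} holds for a small $I$ as soon as $\Lambda_A(\lm_0)<U$.

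It remains to choose $A$. If $\lmin<\lm_0<1$, take $A=\ell^{-1}(\lm_0)$. If $\lm_0=1$ let $A\uparrow\infty$, and if $\lm_0=\lmin$ let $A\downarrow0$; in both cases eventually $\Lambda_A(\lm_0)\le\Gamma(A)$, and $\Gamma(A)\to\UU(\lm_0)$. If $\lm_0<\lmin$, then $\Lambda_A(\lm_0)\to-\infty$ as $A\downarrow0$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

\begin{proof}[Proof of Theorem~\ref{t:second}]
Fix $\epsilon>0$. For each $\lm_0\in[-1,1]$ we can find a neighborhood $I$, typical sets, and numbers $U,V$ with
\[U+V=2\HH+\PP+\epsilon\]
such that \eqref{e:rowpair} and \eqref{e:spinpair} both hold. For $\lmin\le\lm_0<1$ this follows from $\SE(\lm_0)\le0$ and Propositions~\ref{p:rowpair} and~\ref{p:spinpair}. For the other $\lm_0$ take $V=0$, which makes \eqref{e:rowpair} trivial. Proposition~\ref{p:spinpair} then applies because $\UU(\lm_0)\le\HH=2\HH+\PP$, by \eqref{e:entropy} and \eqref{e:KM}.

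By compactness a finite number $p$ of these neighborhoods cover $[-1,1]$. Intersect the given $\bbH$ and $\bbT$ with the corresponding typical sets. This can only decrease $\bZ$, and the bounds \eqref{e:rowpair} and \eqref{e:spinpair} pass to subsets.

Given $\FF$, the pair $(\bW\vc v_J,\bW\vc v_K)$ has the law of $(\vc y,\lm\vc y+\sqrt{1-\lm^2}\,\vc w)$, where $\lm=\lm_{J,K}$ and $\vc y,\vc w$ are independent samples from $\gamma$. Therefore, for large $N$,
\[\E(\bZ\,|\,\FF)=\#\bbH\cdot\gamma(\bbT)\,,\qquad
\E(\bZ^2\,|\,\FF)\le p\,\gamma(\bbT)\,e^{N(2\HH+\PP+\epsilon)}\,.\]
By the Cauchy--Schwarz inequality and Propositions~\ref{p:rowone} and~\ref{p:spinone}, with probability tending to one
\[\P(\bZ>0\,|\,\FF)\ge\frac{\E(\bZ\,|\,\FF)^2}{\E(\bZ^2\,|\,\FF)}
\ge\frac{(\#\bbH)^2\gamma(\bbT)}{p\,e^{N(2\HH+\PP+\epsilon)}}\ge e^{-\epsilon N-o(N)}\,.\]
Take expectations. Since $\epsilon$ was arbitrary, the theorem follows.
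\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:almost}]
Given $\epsilon>0$, take $t,\bbH,\bbT$ from Proposition~\ref{p:transfer}. By Lemma~\ref{l:coupling} we may use $\bG_t$ as the matrix $(g_{\mu,i})_{\mu\le M,i\le N}$. Theorem~\ref{t:second} and (I3) then give
\[\P(Y_N\le\epsilon N)\ge\P(\bZ>0)-\P(\|\bW\|>3\sqrt N)\ge e^{-o(N)}\,.\]
By (I1) this forces $\E Y_N\le\epsilon N+o(N)$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Two gaussian estimates}\label{s:estimates}

\noindent We close with the two deferred proofs. Neither depends on Sections~\ref{s:tap}--\ref{s:conclusion} or on Condition~\ref{c:S}. The first is the Almeida--Thouless stability bound used in Lemma~\ref{l:converge}.

\begin{lem}\label{l:AT}
We have $\as\E[F'(h)^2]\,\E[\tanh'(H)^2]\le\dfrac4{3\pi(1-q)}<1$.
\end{lem}

\begin{proof}
The variable $\xi$ is a centered gaussian with variance $q/(1-q)$. Integration by parts gives
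\[\E\cE'(\xi)=\E[\cE(\xi)^2]-\E[\xi\cE(\xi)]=\E[\cE(\xi)^2]-\frac q{1-q}\E\cE'(\xi)\,.\]
Hence $\as\E\cE'(\xi)=(1-q)\as\E[\cE(\xi)^2]=(1-q)^2\psi$, by \eqref{e:KM}. Since $F'(h)=-\cE'(\xi)/(1-q)$ and $(\cE')^2\le\cE'$, we get $\as\E[F'(h)^2]\le\psi$. Next, the density of $H$ is at most $(2\pi\psi)^{-1/2}$, while $\int_\R\tanh'=2$ and $\int_\R(\tanh')^2=4/3$. Thus
\[(1-q)\,\E[\tanh'(H)^2]=\E[\tanh'(H)]\,\E[\tanh'(H)^2]\le\frac4{3\pi\psi}\,.\]
Multiply the two bounds, and note that $3\pi(1-q)\ge3\pi\cdot0.43>4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:survive}]
For any $S\subseteq\cube$ write $w(S)\equiv\max\{\#S,e^{\delta N}\}$. Let $S'\equiv\{J\in S:(\vc g,J)\ge0\}$, where $\vc g$ is a standard gaussian in $\R^N$, and let $X\equiv w(S)/w(S')$. It suffices to find $\theta>0$ and $C\ge1$, depending only on $\delta$, such that
\begin{equation}\label{e:onestep}
\E X^\theta\le C\quad\text{for every $S$.}
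\end{equation}
Indeed, let $\#S\ge e^{2\delta N}$, and let $S_j$ be what remains of $S$ after $j$ constraints. Iterating \eqref{e:onestep} gives
\[e^{-\theta\delta N}\,\P(S_j=\varnothing)\le\E[w(S_j)^{-\theta}]\le C^je^{-2\theta\delta N}\,,\]
which is the proposition with $c=\theta\delta$.

If $\#S\le e^{\delta N}$ then $X=1$. Otherwise $X\le\min\{1/\rho,2^N\}$ for $\rho\equiv\#S'/\#S$, and we control $\rho$ by Talagrand's sampling argument. Choose $\eta=\eta(\delta)\in(0,1)$ so that Hamming balls of radius $\eta N/2$ contain at most $e^{\delta N/2}$ points. For an integer $2\le k\le e^{\delta N/6}$, draw $J^1,\ldots,J^k$ independently and uniformly from $S$. Outside an event of probability at most $k^2e^{-\delta N/2}\le1/k$, we have $(J^a,J^b)/N\le1-\eta$ for all $a\ne b$. In that case (I4) compares the variables $(\vc g,J^a)/\sqrt N$ with $\sqrt{1-\eta}\,z_0+\sqrt\eta\,z_a$, where $z_0,\ldots,z_k$ are independent standard gaussians. Therefore
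\begin{align*}
\E[(1-\rho)^k]=\P\Big(\max_{a\le k}\,(\vc g,J^a)<0\Big)
&\le\frac1k+\P\Big(z_0\le-\sqrt{\eta\log k}\Big)+\P\Big(\max_{1\le a\le k}z_a\le\sqrt{\log k}\Big)\\
&\le\frac1k+k^{-\eta/2}+\exp\Big\{-k\Psi\big(\sqrt{\log k}\big)\Big\}\le C_0k^{-\eta/2}\,,
\end{align*}
where $C_0\ge1$ is an absolute constant, because $k\Psi(\sqrt{\log k})=k^{1/2-o(1)}$. Since $(1-1/k)^k\ge1/4$, it follows that $\P(\rho\le1/k)\le4C_0k^{-\eta/2}$, a bound that is trivial for $k=1$. For $1\le x\le2^N$ we may take $k=\lfloor x^{\delta/6}\rfloor$ to get
\[\P(X\ge x)\le\P(\rho\le1/k)\le8C_0\,x^{-\delta\eta/12}\,.\]
As $X\le2^N$, this proves \eqref{e:onestep} with $\theta=\delta\eta/24$.
\end{proof}

\end{document}
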